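\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{defintro}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}
\newcommand{\CAT}{\mathrm{CAT}(0)}

\title[Cones and topological generators]{Automorphism groups of cocompact CAT(0) cube complexes: a short proof of topological finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

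\begin{abstract}
Hartnick and Incerti-Medici proved that the automorphism group of the universal cover of a compact special cube complex is topologically finitely generated if certain symmetries of vertex links extend. For Salvetti complexes they verified this hypothesis and found explicit generators. We give a short, self-contained proof of both results. Density follows from a chain of stabilizers, and this step does not use specialness. Each of the explicit generators outside the Artin group is a diagram automorphism of a right-angled Coxeter group, cut off outside a cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The automorphism group of a locally finite complex is locally compact, and it is often far larger than the discrete groups acting on that complex. The model case is a regular tree, studied by Tits \cite{Tits70}. His work was extended to many negatively curved complexes by Haglund and Paulin \cite{HP98}, to right-angled buildings by Caprace \cite{Cap14}, and to regular $\CAT$ cube complexes by Lazarovich \cite{Laz18}.

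Hartnick and Incerti-Medici \cite{HIM23} considered universal covers $X$ of compact, non-positively curved special cube complexes. Their main result says that $\Aut(X)$, although often uncountable, has a finitely generated dense subgroup. In general this is proved under an extension hypothesis \cite[Theorem 2]{HIM23}. For Salvetti complexes it is unconditional and the generators are explicit \cite[Theorem 3]{HIM23}. Their proof, the only one we know of, encodes automorphisms as portraits on the tree of a regular language of cube paths.

Here we prove both statements directly from basic facts about $\CAT$ cube complexes, using no result of \cite{HIM23}. We also recover the results of that paper on the size of $\Aut(X)$. Its results on the subgroup $\Aut^+(X)$ are not treated here.

\subsection{The key tool: cones}

Let $X$ be a locally finite $\CAT$ cube complex with vertex set $V$ and edge-path metric $d$. Equip $G:=\Aut(X)$ with the compact-open topology and write $G_v$ for the stabilizer of $v \in V$. Fix $o\in V$ and put $|x|:=d(o,x)$. Let $B(x)$ consist of the vertex $x$ and its neighbours. We regard the link $\lk(x)$ as a graph on the neighbours of $x$, in which $y$ and $z$ are adjacent if the edges $xy$ and $xz$ span a square.

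\begin{defintro}
A \emph{predecessor} of $v\in V$ is a neighbour $u$ of $v$ with $|u|<|v|$. Let $D(v)$ be the set of predecessors of $v$.
\begin{itemize}
\item The \emph{cone} of $v$ is
\[ C(v):=\{x\in V \mid d(x,v)<d(x,u)\text{ for all }u\in D(v)\}. \]
\item $K(v)$ is the group of automorphisms of $\lk(v)$ that fix every $u\in D(v)$ and every vertex adjacent to such a $u$ in $\lk(v)$.
\item $R(v)$ is the group of all $g\in G_v$ that fix $B(x)$ pointwise for every $x\notin C(v)$.
\end{itemize}
We say that $X$ has the \emph{extension property at $v$} if every element of $K(v)$ is induced by an element of $R(v)$.
\end{defintro}

\begin{example*}
At the base vertex we have $C(o)=V$, $K(o)=\Aut(\lk(o))$ and $R(o)=G_o$. In a tree rooted at $o$, the cone $C(v)$ consists of $v$ and its descendants. In the square grid, the cone of a vertex $v\neq o$ is a half-plane or a quadrant.
\end{example*}

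\subsection{Topological generators and vertex stabilizers}

\begin{thmintro}[cf.\ {\cite[Theorem 2]{HIM23}}]\label{thm:general}
Let $X$ be a locally finite $\CAT$ cube complex on which $\Aut(X)$ acts cocompactly. If $X$ has the extension property at every vertex $v\neq o$, then $\Aut(X)$ has a finitely generated dense subgroup.
\end{thmintro}

To compare this with \cite{HIM23}, and to state the explicit version, we recall the labelings used there.

\begin{defintro}
Let $\Sigma_0$ be a finite set with a fixed-point-free involution $s\mapsto s^{-1}$. A map from the oriented edges of $X$ onto $\Sigma_0$ is an \emph{admissible labeling} if it has the following properties.
\begin{enumerate}
\item[(A1)] Reversing an edge inverts its label. Opposite sides of a square, oriented alike, have the same label.
\item[(A2)] Distinct edges leaving a vertex have distinct labels.
\item[(A3)] Whether two edges leaving a vertex span a square depends only on their labels $s,t$. If they do, we write $[s,t]=1$.
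\end{enumerate}
\end{defintro}

\begin{remark*}
The complexes of \cite{HIM23} are locally finite and cocompact, and they carry an admissible labeling. This identifies the vertices of $\lk(v)$ with the labels at $v$. The group $K(v)$ then consists of those ``label-morphisms compatible with $v$'' that permute the labels at $v$. The vertices ``of Type 1 relative to $(o,v)$'' are those outside $C(v)$. The vertices ``of Type 2'' are the vertices of $C(v)$ in the carrier of a hyperplane separating $v$ from a predecessor, that is, those with a neighbour outside $C(v)$. So ``$\sigma$ appears at $v$ in $G_o$'' means that $\sigma$ is induced by an element of $R(v)$.

The hypothesis of \cite[Theorem 2]{HIM23} is that, for $v\ne o$, every label-morphism compatible with $v$ appears at $v$. It therefore implies the hypothesis of Theorem \ref{thm:general}.
\end{remark*}

Suppose now that $\Gamma<G$ is transitive on $V$ and preserves an admissible labeling. This is the case of a right-angled Artin group acting on the universal cover of its Salvetti complex (see Remark \ref{rem:raag}). Every label $s$ then occurs at every vertex $x$, and we write $xs$ for the corresponding neighbour. Let $L$ be the graph on $\Sigma_0$ in which $s$ and $t$ are adjacent if $[s,t]=1$, so that $s\mapsto xs$ is an isomorphism $L\to\lk(x)$. Let $\Sigma$ be the set of non-empty cliques of $L$. Since links are flag, each $\alpha\in\Sigma$ spans a cube at $o$. We denote the vertex of this cube opposite to $o$ by $o\alpha$.

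\begin{thmintro}[cf.\ {\cite[Theorem 3]{HIM23}}]\label{thm:transitive}
Suppose that $\Gamma<\Aut(X)$ is vertex-transitive and preserves an admissible labeling.
\begin{enumerate}
\item For every $v\in V$ and every $\sigma\in K(v)$ there is an element $A_{v,\sigma}\in R(v)$ inducing $\sigma$. One such element is given by formula \eqref{eq:A} below.
\item For any choice of such elements and any finite generating set $S$ of $\Gamma$, the finite set
\[ S\cup\{A_{o,\sigma}\mid \sigma\in\Aut(\lk(o))\}\cup\{A_{o\alpha,\sigma}\mid \alpha\in\Sigma,\ \sigma\in K(o\alpha)\} \]
generates a dense subgroup of $\Aut(X)$.
\end{enumerate}
\end{thmintro}

Since the choice in (2) is arbitrary, the statement covers the particular generators built in \cite{HIM23}. We also obtain \cite[Theorems 4 and 5]{HIM23}, the first without its extension hypothesis. Part (2) below is due to Taylor \cite{Tay17}; see also \cite[Remark 2.2]{Fio20}.

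\begin{corintro}\label{cor:size}
Suppose that $\Aut(X)$ acts cocompactly on $X$.
\begin{enumerate}
\item Either $\Aut(X)$ is discrete and finitely generated with finite vertex stabilizers, or it is non-discrete with uncountable vertex stabilizers.
\item In the setting of Theorem \ref{thm:transitive}, the first case occurs if and only if $\Gamma$ is free abelian.
\end{enumerate}
\end{corintro}

\subsection{About the proofs}

From \cite{HIM23} we keep the plan of correcting an automorphism outwards from $o$ by conjugates of finitely many elements. Two changes remove most of the work.

The first concerns density. In \cite[Section 5.1]{HIM23} a whole sphere is corrected at once, so one has to control how the corrections at different vertices interact. We correct one vertex at a time, in order of distance from $o$. The cone of a vertex contains no earlier vertex, so a correction never disturbs the previous ones. This is sifting along a stabilizer chain in the sense of Sims \cite{Sim70}. The same enumeration of vertices, with the properties in Lemma \ref{lem:cones}, is used by Lazarovich \cite[Section 2.2]{Laz18} to construct isomorphisms of cube complexes. The use of finitely many types of cones goes back to Cannon \cite{Can84}.

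The second and larger change concerns the elements $A_{v,\sigma}$. The difficulty is that an automorphism of $L$ need not commute with $s\mapsto s^{-1}$, so it cannot be applied letter by letter to words in $\Gamma$. In \cite[Section 5.3]{HIM23} this is repaired recursively along normal cube paths. The result is then checked, case by case, against a characterisation of the portraits of automorphisms \cite[Theorem 10]{HIM23}.

We change the group instead. As Davis and Januszkiewicz observed \cite{DJ00}, $X$ is also the Davis complex of a right-angled Coxeter group; we reprove this in Lemma \ref{lem:coxeter}. The generators of that group are involutions, so every automorphism of $L$ \emph{can} be applied letter by letter. We do so on $C(v)$ and leave all other vertices fixed. For a single wall, this way of cutting off a diagram automorphism is due to Haglund and Paulin \cite[Th\'eor\`eme 5.12]{HP98}; see also \cite{Whi12} and \cite[Remark 2.2]{Fio20}. Automorphisms are assembled from several sectors in \cite[Section 4]{Laz18}. Our point is that these known devices together produce all the required generators, with no need for languages, normal cube paths or portraits.

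Section \ref{sec:cones} collects the geometric input. Theorems \ref{thm:general} and \ref{thm:transitive} are proved in Sections \ref{sec:dense} and \ref{sec:explicit}, and Corollary \ref{cor:size} in Section \ref{sec:size}.

\section{Cones in $\CAT$ cube complexes}\label{sec:cones}

We use the following standard facts about a $\CAT$ cube complex $X$; see \cite{Che00,Sag95}.
\begin{enumerate}
\item[(F1)] The $1$-skeleton of $X$ is a median graph: any three vertices have a unique \emph{median}, a vertex lying on a geodesic between each two of them. The subgraphs isomorphic to cube graphs are exactly the $1$-skeleta of the cubes of $X$, and they are convex. In particular, $G$ is the automorphism group of the $1$-skeleton.
\item[(F2)] Two edges with a common endpoint lie in at most one square. Hence an automorphism fixing three vertices of a square fixes the fourth.
\item[(F3)] Let $uv$ be an edge. The edges with exactly one endpoint in the halfspace $\{x\mid d(x,v)<d(x,u)\}$ are the edges \emph{parallel} to $uv$. These are the edges obtained from $uv$ by repeatedly passing to the opposite side of a square.
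\item[(F4)] $X$ is simply connected. So every closed edge path can be made constant by inserting and deleting backtracks and boundary loops of squares.
\end{enumerate}

\begin{lemma}\label{lem:cones}
Let $v\in V$.
\begin{enumerate}
\item If $x\neq v$ and $|x|\le|v|$, then $x\notin C(v)$.
\item $D(v)$ is a clique in $\lk(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The median $m$ of $o,v,x$ is not $v$, since otherwise $|x|=|v|+d(v,x)>|v|$. Let $u$ be the neighbour of $v$ on a geodesic from $v$ to $m$. Then $u$ is closer than $v$ to both $o$ and $x$. So $u\in D(v)$ and $x\notin C(v)$.

(2) Let $u\ne u'$ be predecessors of $v$ and let $m$ be the median of $o,u,u'$. As $|u|=|u'|$, we have $d(m,u)=d(m,u')$. These two numbers add up to $d(u,u')\in\{1,2\}$, so both equal $1$ and $|m|=|v|-2$. Thus $v,u,m,u'$ is a $4$-cycle, and it bounds a square by (F1).
\end{proof}

\section{Dense subgroups of $\Aut(X)$}\label{sec:dense}

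\begin{definition}
Let $\Gamma<G$. A set $M\subset V\setminus\{o\}$ is a \emph{set of models} for $\Gamma$ if for every $v\neq o$ there are $v'\in M$ and $\gamma\in\Gamma$ with $\gamma v'=v$ and $\gamma D(v')=D(v)$.
\end{definition}

The objects $C(v)$, $K(v)$ and $R(v)$ are defined in terms of the pair $(v,D(v))$ alone. So for $v$, $v'$ and $\gamma$ as in the definition we have
\begin{equation}\label{eq:conj}
K(v)=\gamma K(v')\gamma^{-1},\qquad R(v)=\gamma R(v')\gamma^{-1}.
\end{equation}

\begin{proposition}\label{prop:dense}
Let $\Gamma<H<G$ with $\Gamma o=Go$, and let $M$ be a set of models for $\Gamma$. Suppose that
\begin{enumerate}
\item[(a)] $H\cap G_o$ and $G_o$ induce the same automorphisms of $\lk(o)$;
\item[(b)] for each $v\in M$, every element of $K(v)$ is induced by an element of $H\cap R(v)$.
\end{enumerate}
Then $H$ is dense in $G$.
\end{proposition}

\begin{proof}
By \eqref{eq:conj}, condition (b) holds for all $v\neq o$. List the vertices as $v_0=o,v_1,v_2,\dots$ with $|v_n|$ non-decreasing. Let $U_n<G$ be the pointwise stabilizer of $B(v_0)\cup\dots\cup B(v_n)$. These subgroups form a basis of identity neighbourhoods, so we must show that $G=HU_n$ for all $n$. We have $G=\Gamma G_o=HU_0$ by (a). It remains to show that $U_{n-1}\subset HU_n$ for $n\geq1$.

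Let $g\in U_{n-1}$ and $v:=v_n$. Every predecessor $u$ of $v$ occurs earlier in the list, so $g$ fixes $B(u)$ pointwise. In particular, $g$ fixes $u$ and $v$. A square containing the edge $uv$ has three vertices in $B(u)$, so $g$ fixes all its vertices by (F2). Hence $g$ induces an element of $K(v)$.

By (b), some $a\in H\cap R(v)$ agrees with $g$ on $B(v)$. By Lemma \ref{lem:cones}(1), none of $v_0,\dots,v_{n-1}$ lies in $C(v)$, so $a\in U_{n-1}$. Therefore $a^{-1}g\in U_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $F\ni o$ be a set of representatives of the finitely many $G$-orbits in $V$. For each neighbour $y$ of a vertex of $F$, choose $g_y\in G$ with $y\in g_yF$. Let $\Gamma$ be generated by these finitely many elements. The set $\Gamma F$ contains all neighbours of its members, so $\Gamma F=V$. In particular, $\Gamma o=Go$.

Since $X$ is locally finite, $\Gamma$ has finitely many orbits of pairs $(v,D)$, where $v\in V$ and $D$ is a set of neighbours of $v$. So $\Gamma$ has a finite set of models $M$. For each $v\in M\cup\{o\}$, choose a finite subset of $R(v)$ that induces the same automorphisms of the finite graph $\lk(v)$ as $R(v)$ does. Let $H$ be the finitely generated group generated by $\Gamma$ and these subsets. Then (a) holds because $R(o)=G_o$, and (b) holds by the extension property. By Proposition \ref{prop:dense}, $H$ is dense.
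\end{proof}

\begin{remark}
By \eqref{eq:conj}, it is enough to assume the extension property on a set of models for some subgroup of $G$. This gives the variant in \cite[Section 5.2]{HIM23}, where the hypothesis is imposed at finitely many vertices only.
\end{remark}

\section{Explicit generators in the vertex-transitive case}\label{sec:explicit}

In this section, $\Gamma<G$ is vertex-transitive and preserves an admissible labeling. If $[s,t]=1$, then by (A1) the corresponding square at $x$ has vertices $x$, $xs$, $xst=xts$ and $xt$. Its corner at $xs$ shows that $[s^{-1},t]=1$. Also, $L$ has no loops by (A2). Hence
\begin{equation}\label{eq:signs}
[s,t]=1\quad\Longrightarrow\quad [s^{\pm1},t^{\pm1}]=1\text{ for all signs, and } t\neq s^{\pm1}.
\end{equation}

\subsection{Passing to a Coxeter group}

Consider the right-angled Coxeter group
\[ W:=\big\langle\, r_s\ (s\in\Sigma_0)\ \big|\ r_s^2=1,\ \ r_sr_t=r_tr_s\text{ if }[s,t]=1\,\big\rangle. \]
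Here $r_s$ and $r_{s^{-1}}$ are different generators. Every $\tau\in\Aut(L)$ defines an automorphism $r_s\mapsto r_{\tau(s)}$ of $W$, which we also call $\tau$.

\begin{lemma}[cf.\ \cite{DJ00}]\label{lem:coxeter}
There is a free and transitive right action of $W$ on $V$ such that, for every $x\in V$:
\begin{enumerate}
\item the map $s\mapsto xr_s$ is an isomorphism $L\to\lk(x)$;
\item if $[s,t]=1$, then $x$, $xr_s$, $xr_sr_t$, $xr_t$ are the vertices of a square.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon_s(x):=(-1)^k$, where $k$ is the number of edges labeled $s^{\pm1}$ on an edge path from $o$ to $x$. Backtracks and boundaries of squares contain an even number of such edges, so this is well defined by (F4). Set
\[ xr_s:=xs^{\varepsilon_s(x)}. \]
The map $s\mapsto s^{\varepsilon_s(x)}$ just swaps some pairs of inverse labels. By \eqref{eq:signs} it is an automorphism of $L$, which gives (1).

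Crossing an edge labeled $s^{\pm1}$ changes the sign $\varepsilon_s$, so $xr_sr_s=x$. If $[s,t]=1$, then $t\ne s^{\pm1}$, so this crossing does not change $\varepsilon_t$, and vice versa. Hence
\[ xr_sr_t=xs^{\varepsilon_s(x)}t^{\varepsilon_t(x)}=xt^{\varepsilon_t(x)}s^{\varepsilon_s(x)}=xr_tr_s. \]
Thus we have an action of $W$, and it satisfies (2).

By (1), edge paths starting at $x$ correspond bijectively to words in the $r_s$. So the action is transitive, and a word fixing $x$ describes a closed path. Backtracks spell words $r_sr_s$, and boundaries of squares spell words $r_sr_tr_sr_t$ with $[s,t]=1$. By (F4), every word fixing $x$ is therefore trivial in $W$.
\end{proof}

\subsection{Cutting off a diagram automorphism}

\begin{construction}
Let $v\in V$ and $\sigma\in K(v)$. Define $\tau\in\Aut(L)$ by $\sigma(vr_s)=vr_{\tau(s)}$. Every vertex is $vw$ for a unique $w\in W$, and we set
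\begin{equation}\label{eq:A}
A_{v,\sigma}(vw):=\begin{cases} v\,\tau(w)&\text{if }vw\in C(v),\\ vw&\text{otherwise.}\end{cases}
\end{equation}
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:transitive}]
(1) Define a bijection $\varphi$ of $V$ by $\varphi(vw):=v\,\tau(w)$. It satisfies $\varphi(xr_s)=\varphi(x)r_{\tau(s)}$, so it is an automorphism of $X$. It fixes $v$ and induces $\sigma$. In particular, it fixes $D(v)$ pointwise and so preserves $C(v)$. Thus $A_{v,\sigma}$ is a bijection of $V$ with inverse $A_{v,\sigma^{-1}}$.

We claim that $\varphi$ fixes both endpoints of any edge $e$ with exactly one endpoint in $C(v)$. By (F3), $e$ is parallel to $\{v,vr_s\}$ for some predecessor $vr_s$ of $v$. By Lemma \ref{lem:coxeter}, the side opposite to $\{x,xr_s\}$ in a square is $\{xr_t,xr_tr_s\}$ for some $t$ with $[s,t]=1$. So $e=\{vw,vwr_s\}$, where $w$ is a product of generators $r_t$ with $[s,t]=1$. Since $\sigma\in K(v)$, the map $\tau$ fixes $s$ and all these $t$. This proves the claim.

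By the claim, $A_{v,\sigma}$ agrees on $B(x)$ with $\varphi$ if $x\in C(v)$, and with the identity if $x\notin C(v)$. So it sends edges to edges, and so does its inverse $A_{v,\sigma^{-1}}$. Hence it is an automorphism of $X$. As $v\in C(v)$, the same description shows that it lies in $R(v)$ and induces $\sigma$.

(2) We check that $M:=\{o\alpha\mid\alpha\in\Sigma\}$ is a set of models for $\Gamma$. Let $v\neq o$. By Lemma \ref{lem:cones}(2) and \eqref{eq:signs}, we have $D(v)=\{vs^{-1}\mid s\in\alpha\}$ for some $\alpha\in\Sigma$. Since cubes are convex, the predecessors of $o\alpha$ are its neighbours in the cube spanned by $\alpha$ at $o$. That is, $D(o\alpha)=\{(o\alpha)s^{-1}\mid s\in\alpha\}$. An element of $\Gamma$ sending $o\alpha$ to $v$ preserves labels, so it sends $D(o\alpha)$ to $D(v)$.

The group generated by the set in (2) contains $\Gamma$, and it satisfies conditions (a) and (b) of Proposition \ref{prop:dense} by the choice of the $A_{v,\sigma}$. So it is dense.
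\end{proof}

\begin{remark}\label{rem:raag}
Without the signs $\varepsilon_s$, the proof of Lemma \ref{lem:coxeter} shows that the right-angled Artin group $\langle \Sigma_0\mid ss^{-1}=1,\ st=ts\text{ if }[s,t]=1\rangle$ acts freely and transitively on $V$ by $x\mapsto xs$. So the labeled $1$-skeleton of $X$ is its Cayley graph. Being transitive and label-preserving, $\Gamma$ is this Artin group acting by left multiplication.
\end{remark}

\section{The size of vertex stabilizers}\label{sec:size}

\begin{proof}[Proof of Corollary \ref{cor:size}]
(1) Since $X$ is locally finite, vertex stabilizers are compact and open. If $G$ is non-discrete, they have no isolated points, so they are uncountable by Baire's theorem. If $G$ is discrete, they are finite. The first paragraph of the proof of Theorem \ref{thm:general} uses only cocompactness, and it gives a finitely generated group $\Gamma$ with $G=\Gamma G_o$. So in this case $G$ is finitely generated.

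(2) We use Remark \ref{rem:raag}. If $[s,t]=1$ whenever $t\ne s^{\pm1}$, then $\Gamma\cong\mathbb Z^k$ and $X$ is the standard cubing of $\mathbb R^k$, whose vertex stabilizers are finite.

Otherwise, choose $s,t\in\Sigma_0$ with $t\neq s^{\pm1}$ and $[s,t]\neq1$. Then $\Gamma$ maps onto a free group of rank two, so it is not abelian. For $n\geq1$, counting the exponent sum of $t$ shows that the word $t^n$ describes the only geodesic from $o$ to $x_n:=ot^n$. Thus $D(x_n)=\{x_nt^{-1}\}$. By \eqref{eq:signs}, the transposition $\sigma_n$ of $x_ns$ and $x_ns^{-1}$ lies in $K(x_n)$. The automorphism $A_{x_n,\sigma_n}$ is non-trivial, and by Lemma \ref{lem:cones}(1) it fixes the ball of radius $n$ about $o$ pointwise. Hence $G$ is non-discrete.
\end{proof}

\end{document}
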